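\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,thmtools,thm-restate,geometry}
\usepackage[unicode]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\successor}{succ}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The Erd\H{o}s-P\'osa property for infinite graphs]{The Erd\H{o}s-P\'osa property for infinite graphs: rays, tree-decompositions and Erd\H{o}s cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

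\begin{document}

\begin{abstract}
Krill proved that a graph whose induced subgraphs are labelled well-quasi-ordered (lwqo) has the Erd\H{o}s-P\'osa property (EPP) and the $\aleph_0$-EPP if it is rayless, and the $\kappa$-EPP for all uncountable $\kappa$ if it has a tree-decomposition into finite parts.

We show that raylessness is not needed: an lwqo graph with a tree-decomposition into finite parts has the EPP, with a sharp linear bound, and the $\kappa$-EPP for every infinite $\kappa$. This covers all countable lwqo graphs. The parts cannot be allowed to be countable, as we show by a consistent counterexample of size $\aleph_1$. Finally, we determine for which $\kappa$ the lwqo hypothesis can be dropped. If $\kappa\to(\omega)^{<\omega}_2$, then every graph with a tree-decomposition into countable parts has the $\kappa$-EPP. For all other infinite $\kappa$, some rayless tree does not.
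\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Erd\H{o}s-P\'osa property}

By a theorem of Erd\H{o}s and P\'osa \cite{EP}, all cycles of a graph without $k$ disjoint cycles can be met by a number of vertices that depends only on $k$. Krill \cite{Krill} asked when the copies of a fixed infinite graph behave in the same way.

\begin{defn}
A \emph{hitting set} for a graph $G$ in a graph $\Gamma$ is a set $X\subseteq V(\Gamma)$ such that no subgraph of $\Gamma-X$ is a copy of $G$.
\begin{itemize}
\item $G$ has the \emph{Erd\H{o}s-P\'osa property (EPP)} with \emph{bound} $f:\NN\to\NN$ if, for all $k\geq1$, every graph without $k$ disjoint copies of $G$ has a hitting set for $G$ of size at most $f(k)$.
\item For an infinite cardinal $\kappa$, the graph $G$ has the \emph{$\kappa$-EPP} if every graph without $\kappa$ disjoint copies of $G$ has a hitting set for $G$ of size less than $\kappa$.
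\end{itemize}
\end{defn}

We call $G$ \emph{lwqo} if its induced subgraphs are labelled well-quasi-ordered. This means that every infinite sequence of induced subgraphs of $G$, with vertex labels from one finite set, has a term with a label-preserving subgraph embedding into a later term. The main results of \cite{Krill}, which are the strongest of their kind known to us, read as follows.

\begin{thm}[Krill {\cite[Theorems 1.4, 1.8 and 1.9]{Krill}}]\label{thm:krill}
Let $G$ be an lwqo graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G$ is rayless, then it has the EPP and the $\aleph_0$-EPP.
\item If $G$ has a tree-decomposition into finite parts, then it has the $\kappa$-EPP for all uncountable $\kappa$.
\end{enumerate}
\end{thm}

The ray has neither the EPP nor the $\aleph_0$-EPP, and the proof of (i) uses raylessness to make a closure process terminate. Our first theorem shows that the hypothesis of (ii) nevertheless suffices for all the conclusions. Let $K(G)$ be the set of vertices $v$ for which $G-v$ contains no copy of $G$.

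\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $G$ be an lwqo graph with a tree-decomposition into finite parts. Then $K(G)$ is finite, $G$ has the EPP with bound $f(k)=|K(G)|\cdot(k-1)$, and $G$ has the $\kappa$-EPP for every infinite cardinal $\kappa$.
\end{restatable}

The bound is attained for every value of $|K(G)|$ and $k$ (Proposition~\ref{prop:sharp}). Tree-decompositions into finite parts exist for all rayless graphs, all graphs with a normal spanning tree and all graphs without a subdivided infinite clique; see \cite{Krill} for references. They also exist for all countable graphs. With a theorem of Thomass\'e \cite{Thomasse}, this gives:

\begin{restatable}{cor}{countablecor}\label{cor:countable}
Every countable lwqo graph has the EPP and the $\aleph_0$-EPP. In particular, so does every countable graph without an induced path on four vertices.
\end{restatable}

\subsection{An lwqo graph without the EPP}

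One would like to remove the tree-decomposition from Theorem~\ref{thm:main} as well. This cannot be done in ZFC. It is not even possible to replace finite parts by countable ones:

\begin{restatable}{thm}{counterthm}\label{thm:counter}
It is consistent with ZFC that there is an lwqo graph of size $\aleph_1$ which has a tree-decomposition into countable parts, but has none of the EPP, the $\aleph_0$-EPP and the $\aleph_1$-EPP.
\end{restatable}

By Corollary~\ref{cor:countable}, no smaller graph has these properties. The list of failures cannot be extended either, since a greedy argument gives every graph of size $\aleph_1$ the $\kappa$-EPP for all $\kappa>\aleph_1$.

\subsection{The \texorpdfstring{$\kappa$}{kappa}-EPP without well-quasi-ordering}

The remaining hypothesis of Theorem~\ref{thm:krill} is the most restrictive one: an lwqo graph cannot have arbitrarily long induced paths. We determine exactly when it can be omitted. Write $\kappa\to(\omega)^{<\omega}_2$ if for every $2$-colouring of the finite subsets of $\kappa$ there is an infinite subset of $\kappa$ within which the colour of a finite set depends only on its size. The least such $\kappa$, if there is one, is the \emph{$\omega$-Erd\H{o}s cardinal}.

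\begin{restatable}{thm}{erdosthm}\label{thm:erdos}
The following are equivalent for every infinite cardinal $\kappa$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\kappa\to(\omega)^{<\omega}_2$;
\item every graph with a tree-decomposition into countable parts has the $\kappa$-EPP;
\item every rayless tree of size $\kappa$ has the $\kappa$-EPP.
\end{enumerate}
\end{restatable}

The threshold comes from Shelah's theory of better-quasi-orders for uncountable cardinals \cite{ShelahBQO}, in which the same cardinal bounds the antichains of labelled trees; see also \cite{ES}. We include short proofs of the forms of his results that we need.

\subsection{Trees without the \texorpdfstring{$\kappa$}{kappa}-EPP}

Krill \cite[Problems 1.13 and 1.16--1.18]{Krill} asked whether the following exist for every uncountable $\kappa$, and whether the trees can be chosen rayless:
\begin{enumerate}[label=(\alph*)]
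\item a tree without the $\kappa$-EPP;
\item a tree of size $\kappa$ that is not isomorphic to a proper subgraph of itself;
\item $\kappa$ trees of size at most $\kappa$, none of which embeds in another.
\end{enumerate}
He constructed (a)--(c) under the assumption that there is no weakly inaccessible cardinal. We obtain the exact assumption.

\begin{restatable}{cor}{treecor}\label{cor:trees}
Let $\kappa$ be uncountable. Each of \textup{(a)}, \textup{(b)} and \textup{(c)} exists if and only if $\kappa\not\to(\omega)^{<\omega}_2$. In that case the trees in \textup{(a)} and \textup{(c)} can be chosen rayless.
\end{restatable}

\subsection{Comparing the results}

Our positive results extend partial embeddings along a tree, as in \cite{Krill} and in the work of Bowler et al.\ \cite{BEEGHPT}. There are two new steps. An explicit schedule replaces their inductions on cardinals and works under a much weaker hypothesis than lwqo. A limit of self-embeddings then replaces the use of raylessness.

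For countable graphs we only use one consequence of lwqo, namely Proposition~\ref{prop:finite}. So the proof also applies to graphs that are not lwqo, such as the $\aleph_0$-regular tree with an added dominating vertex.

Theorems~\ref{thm:main} and~\ref{thm:erdos} are theorems of ZFC, whereas Theorem~\ref{thm:counter} is only a consistency result. We have not been able to decide the following.

\begin{problem}
Is it provable in ZFC that some lwqo graph does not have the EPP?
\end{problem}

\subsection{Ubiquity}

A graph $G$ is \emph{ubiquitous} if every graph with $k$ disjoint copies of $G$ for each $k\in\NN$ has infinitely many disjoint copies. As noted in \cite{Krill}, this follows from the $\aleph_0$-EPP. So the graphs in Theorem~\ref{thm:main} and Corollary~\ref{cor:countable} are ubiquitous. We shall see that the graph constructed for Theorem~\ref{thm:counter} is not.

\section{Preliminaries}

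We follow \cite{Diestel} for graph theory and \cite{Jech} for set theory. An \emph{embedding} of graphs is an injective map of vertices that sends edges to edges. A \emph{finite colouring} is a map to a finite subset of $\NN$. Since an extra colour can mark deleted vertices, $G$ is lwqo if and only if for all colourings $c_0,c_1,\dots$ of $V(G)$ with colours from one finite set there are $m<n$ and a self-embedding $h$ of $G$ with $c_n\circ h=c_m$.

\subsection{Tree-decompositions}

For a node $t$ of a rooted tree, $\successor(t)$ is the set of its children and $\br(t)$ is the subtree on the nodes $u\geq t$, rooted at $t$. In a tree-decomposition $(T,\cV)$ of $G$ with parts $V_t$, the tree $T$ is a graph-theoretic tree with root $r$. We write
\[
G_t:=G\Big[\bigcup_{u\geq t}V_u\Big]\qquad\text{and}\qquad C_s:=V(G_s)\setminus V_t\quad\text{for }s\in\successor(t).
\]
A vertex of $C_s$ lies only in parts $V_u$ with $u\geq s$. In particular, the sets $C_s$ for $s\in\successor(t)$ are pairwise disjoint.

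\subsection{Labelled orders}

A partial order is \emph{$N$-free} if its comparability graph has no induced path on four vertices. The next theorem is due to Laver \cite{Laver} for linear orders and to Thomass\'e \cite{Thomasse} in general; see also \cite{McKay}.

\begin{thm}\label{thm:laver}
The countable $N$-free partial orders with labels from a fixed finite set are well-quasi-ordered by label-preserving order embeddings. In particular, so are the countable linear orders with such labels.
\end{thm}

\subsection{Indiscernibles}

We need the following standard facts \cite[Chapter 17]{Jech}.

\begin{thm}\label{thm:indisc}
If the $\omega$-Erd\H{o}s cardinal $\theta$ exists, then it is regular and uncountable, and every structure in a countable language whose domain includes $\theta$ has a sequence $\alpha_0<\alpha_1<\cdots$ of order indiscernibles in $\theta$.
\end{thm}

\section{Propositions}

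For finite $A\subseteq V(G)$, let $M_A$ be the set of self-embeddings of $G$ that fix $A$ pointwise, and let $K(A)$ be the intersection of their images. Thus $A\subseteq K(A)$ and $K(\emptyset)=K(G)$.

\begin{prop}\label{prop:finite}
If $G$ is lwqo, then $K(A)$ is finite for every finite $A\subseteq V(G)$.
\end{prop}

\begin{proof}
Suppose that $v_1,v_2,\dots$ are distinct vertices of $K(A)\setminus A$. Let $c_n$ give each vertex of $A$ a colour of its own, colour $v_1,\dots,v_n$ red, and colour all other vertices blue. Take $m<n$ and a self-embedding $h$ with $c_n\circ h=c_m$. Then $h\in M_A$, but the image of $h$ contains only $m$ of the vertices $v_1,\dots,v_n$, a contradiction.
\end{proof}

The next proposition is an analogue for embeddings of Neumann's separation lemma for permutation groups \cite{Neumann}.

\begin{prop}\label{prop:avoid}
Suppose that $B=K(A)$ is finite. For every embedding $g:G\to\Gamma$ and every finite $X\subseteq V(\Gamma)$ there is an embedding $g':G\to\Gamma$ that agrees with $g$ on $B$ and maps no vertex outside $B$ into $X$.
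\end{prop}

\begin{proof}
For $v\notin B$, choose $h_v\in M_A$ whose image omits $v$. For every $h\in M_A$, the image of $h\circ h_v$ omits $h(v)$, so $h(v)\notin B$. Since $B$ is finite and lies in the image of $h$, it follows that $h$ permutes $B$.

Every finite $Y\subseteq V(G)\setminus B$ is omitted by some $h\in M_A$, by induction on $|Y|$. Indeed, if $h$ omits $Y\setminus\{y\}$ and $y=h(v)$, then $v\notin B$ and $h\circ h_v$ omits $Y$. Replacing $h$ by a suitable positive power, we may also assume that it fixes $B$ pointwise. Apply this to $Y:=g^{-1}(X)\setminus B$ and put $g':=g\circ h$.
\end{proof}

\begin{prop}\label{prop:sharp}
For every $m\geq1$ there is a countably infinite lwqo graph $G$ with $|K(G)|=m$ such that every bound $f$ for $G$ satisfies $f(k)\geq m(k-1)$ for all $k\geq1$.
\end{prop}

\begin{proof}
Let $J_m$ be the complete join of $K_m$ and $K_{\aleph_0,\aleph_0}$, and let $G:=J_m$. Every sequence of colourings of $G$ from one finite set has a subsequence that is constant on $K_m$ and along which the number of vertices of each colour in each side of $K_{\aleph_0,\aleph_0}$ does not decrease. So $G$ is lwqo. As $K_{m+2}\subseteq G$, a copy of $G$ in $J_n$ uses at least $m$ vertices of $K_n$. Hence $K(G)=V(K_m)$, and $J_{mk-1}$ does not have $k$ disjoint copies of $G$. Deleting fewer than $m(k-1)$ vertices from $J_{mk-1}$ leaves a copy of $G$.
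\end{proof}

\section{An lwqo graph without the EPP}\label{sec:counter}

The aim of this section is the following theorem.

\counterthm*

We first force a set of reals that has enough automorphisms to compare its finite colourings, but no self-embedding with co-dense image. Then we turn it into a graph.

\subsection{Adding an automorphism}

Let $L\subseteq\RR$ be \emph{$\aleph_1$-dense}, that is, let it have exactly $\aleph_1$ points in every non-empty open interval. We identify the order automorphisms of $L$ with their extensions to increasing homeomorphisms of $\RR$. An \emph{$L$-interval} is a set $(a,b)\cap L$ with $a<b$ in $L$. A \emph{box} in $\RR^n$ is a product of non-empty open intervals with rational endpoints.

\begin{defn}[uniform, type]
A finite colouring of an $L$-interval $I$ is \emph{uniform} if each non-empty colour class either is countable and dense in $I$, or has uncountably many points in every $L$-interval inside $I$. Its \emph{type} records which colours occur and which of them occur uncountably often.
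\end{defn}

\begin{defn}[independent]
Let $H$ be a group of automorphisms of $L$. We call $(L,H)$ \emph{independent} if for every $n\geq1$ and every dense open $D\subseteq\RR^n$ there are a countable set $A\subseteq L$ and a countable subgroup $H'\leq H$ such that $D$ contains every $n$-tuple of points of $L\setminus A$ that lie in pairwise distinct $H'$-orbits. We call $A$ and $H'$ \emph{witnesses} for $D$.
\end{defn}

The forcing in the next lemma is a variant of Baumgartner's \cite{Baumgartner}. Shelah \cite{ShelahInd} added isomorphisms between sets of reals while keeping them non-meagre (see also \cite{BM}), and he studied iterations preserving Luzin sets in \cite{ShelahLuzin}. Here a forest condition on orbits preserves independence.

\begin{lemma}\label{lem:step}
Let $(L,H)$ be independent with $|H|\leq\aleph_1$. Let $c$ and $c'$ be uniform colourings of the same type of $L$-intervals $(a,b)\cap L$ and $(a',b')\cap L$. Then a ccc forcing of size $\aleph_1$ adds an automorphism $h$ of $L$ such that $h(a)=a'$, $h(b)=b'$, $c'\circ h=c$ on $(a,b)\cap L$, and $(L,\langle H,h\rangle)$ is independent in the extension.
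\end{lemma}

\begin{proof}
Extend $c$ and $c'$ to $L$ using one new colour. Choose increasing continuous sequences $(A_i)_{i<\omega_1}$ of countable sets with union $L$ and $(H_i)_{i<\omega_1}$ of countable groups with union $H$ such that, writing $B_i:=A_{i+1}\setminus A_i$:
\begin{itemize}
\item $A_i$ is invariant under $H_i$;
\item $A_0$ contains $a,b,a',b'$, all countable colour classes of $c$ and $c'$, and a dense subset of each of their other classes;
\item if $C$ is an uncountable class of $c$ or $c'$ and $J$ is an open interval meeting $C$, then $C\cap J\cap B_i$ meets infinitely many $H_i$-orbits.
\end{itemize}
This can be done recursively, because $H_i$-orbits are countable and only rational intervals $J$ need be considered. Note that $B_i$ is invariant under $H_i$.

Let $Q$ consist of the finite strictly increasing partial maps $p$ from $L$ to $L$ such that:
\begin{itemize}
\item $p(a)=a'$, $p(b)=b'$, and $c'(p(x))=c(x)$ for all $x\in\dom p$;
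\item $x$ and $p(x)$ both lie in $A_0$ or both lie in the same $B_i$;
\item for each $i$, the pairs of $p$ in $B_i$, viewed as edges between $H_i$-orbits, form a forest (so there are no loops or parallel edges).
\end{itemize}
Order $Q$ by reverse inclusion. Any $x\in L\setminus\dom p$ can be added to the domain of $p$. Indeed, its colour is dense in the interval in which its image has to lie. If $x\in A_0$, choose an image in $A_0$. If $x\in B_i$, choose an image in $B_i$ whose $H_i$-orbit contains neither $x$ nor any point occurring in $p$. The same argument applies to the range. So the union $h$ of a generic filter is an automorphism of $L$ with $c'\circ h=c$.

Let $M\prec\cH(\chi)$ be countable and contain all these objects, where $\chi$ is large and regular. With $\delta:=M\cap\omega_1$ we have $L\cap M=A_\delta$ and $H\cap M=H_\delta$. Let $\mathcal B_n$ be the set of boxes in $\RR^n$, ordered by inclusion, where $\mathcal B_0$ has one element.

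\begin{claim}
Let $n\geq0$, and let $p\in Q$ force that $z_1,\dots,z_n\in L\setminus A_\delta$ lie in distinct orbits of $\langle H_\delta,h\rangle$. If $E\in M$ is dense in $Q\times\mathcal B_n$, then there is $(q,U)\in E\cap M$ such that $q$ is compatible with $p$ and $(z_1,\dots,z_n)\in U$.
\end{claim}

The Claim implies the lemma. For $n=0$ it shows that if $\mathcal A\in M$ is a maximal antichain, then every condition is compatible with a member of $\mathcal A\cap M$. Thus $\mathcal A\subseteq M$, and $Q$ is ccc. If $\dot D$ is a name for a dense open subset of $\RR^n$, take $M$ containing $\dot D$ and let $E:=\{(q,U):q\Vdash U\subseteq\dot D\}$. By the Claim, it is forced that $A_\delta$ and $\langle H_\delta,h\rangle$ are witnesses for $\dot D$.

To prove the Claim, let $p_0:=p\cap M\in Q\cap M$ and list $p\setminus p_0$ as $(x_k,y_k)$, $k<\ell$. Let $u_1,\dots,u_m$ represent the distinct $H_\delta$-orbits of all the points $x_k$, $y_k$ and $z_j$, with $u_j=z_j$ for $j\leq n$. We may assume $m\geq1$, as otherwise elementarity suffices. Write
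\[
x_k=g_k(u_{\sigma(k)}),\qquad y_k=g'_k(u_{\sigma'(k)})\qquad\text{with }g_k,g'_k\in H_\delta.
\]
The edges $\sigma(k)\sigma'(k)$ form a forest $F$ on $\{1,\dots,m\}$. Indeed, a cycle would come from a single $B_i$ with $i\geq\delta$, and would give a closed trail on the $H_i$-orbits. By the assumption on $p$, the vertices $1,\dots,n$ lie in distinct components of $F$. Root the components so that $1,\dots,n$ are roots.

For $v\in\RR^m$ put $x_k(v):=g_k(v_{\sigma(k)})$ and $y_k(v):=g'_k(v_{\sigma'(k)})$. Say that $v$ \emph{fits} $q\in Q$ if the $x_k(v)$ are distinct and outside $\dom q$, and $q$ remains strictly increasing when all pairs $(x_k(v),y_k(v))$ are added. This is an open condition on $v$. Let $O$ be the set of $v$ that fit $p_0$, so that $u:=(u_1,\dots,u_m)\in O$. Let $D\subseteq O$ be the set of $v$ for which there is $(q,U)\in E$ such that $q\supseteq p_0$, $v$ fits $q$, and $(v_1,\dots,v_n)\in U$. Both sets are open and belong to $M$.

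We show that $D$ is dense in $O$. Every non-empty open subset of $O$ contains a box $O_1\times\dots\times O_m$ so small that the intervals $X_k:=g_k(O_{\sigma(k)})$ have closures disjoint from each other and from $\dom p_0$, and likewise for $Y_k:=g'_k(O_{\sigma'(k)})$ and the range of $p_0$. We find a point of $D$ in this box.

If $\sigma(k)$ is the parent of $\sigma'(k)$ in $F$, add to $p_0$ two pairs that send points just to the left and just to the right of $X_k$ to two points of $Y_k$, in increasing order. Otherwise add two pairs that send two points of $X_k$ to points just to the left and just to the right of $Y_k$. We can take all these points in $A_0$ with matching colours, and so obtain a condition $q_0\supseteq p_0$. Choose $(q,U)\in E$ with $q\supseteq q_0$ and $U\subseteq O_1\times\dots\times O_n$, and extend $q$ to an increasing homeomorphism $\varphi$ of $\RR$. Then $\varphi(X_k)\subseteq Y_k$ in the first case and $\varphi^{-1}(Y_k)\subseteq X_k$ in the second.

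Choose $v_j\in O_j$ for the roots $j$ of $F$, with $(v_1,\dots,v_n)\in U$. Working away from the roots, the equations $\varphi(x_k(v))=y_k(v)$ determine the other coordinates, and they give $v_j\in O_j$ for all $j$. Each $x_k(v)$ is an injective function of the value at one root. By avoiding finitely many values at the roots, we ensure that no $x_k(v)$ lies in $\dom q$. Then $v$ fits $q$, so $v\in D$.

Hence $D\cup(\RR^m\setminus\overline O)$ is a dense open set in $M$. It has witnesses in $M$, and these are contained in $A_\delta$ and $H_\delta$. So it contains $u$, and thus $u\in D$. A pair $(q,U)$ showing this works for all points of some box around $u$. That box lies in $M$, so by elementarity we may take $(q,U)\in M$. Now $q\cup p$ is strictly increasing, and it agrees with $q$ on $A_\delta$ and with $p$ elsewhere. It is therefore a condition, which proves the Claim.
\end{proof}

\subsection{The linear order}

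\begin{lemma}\label{lem:order}
It is consistent with ZFC that there is an $\aleph_1$-dense set $L\subseteq\RR$ such that:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item every nowhere dense subset of $L$ is countable;
\item any two $L$-intervals with uniform colourings of the same type are isomorphic as coloured orders;
\item the image of every strictly increasing map $e:L\to L$ contains an $L$-interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a set $L$ of $\aleph_1$ Cohen reals to a model of GCH. Every dense open subset of $\RR^n$ is coded in the extension by countably many of them, and the others are mutually generic over that extension. So $(L,\{\mathrm{id}\})$ is independent. Moreover, $L$ is $\aleph_1$-dense and GCH still holds.

Over this model, form a finite support iteration $(P_\alpha)_{\alpha\leq\omega_2}$ of the forcings from Lemma~\ref{lem:step}. At stage $\alpha$ we use the group $H^\alpha$ generated by the automorphisms added earlier. We have to check inductively that $P_\alpha$ forces $(L,H^\alpha)$ to be independent. Lemma~\ref{lem:step} covers successor stages. At a limit of uncountable cofinality, every open set is coded at an earlier stage, and witnesses from that stage remain witnesses.

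Let $\alpha$ be the supremum of $\alpha_0<\alpha_1<\cdots$, let $\dot D$ be a $P_\alpha$-name for a dense open subset of $\RR^n$, and let $\mathbf G$ be generic for $P_\alpha$. Let $D_k$ be the union of all boxes $U$ such that some $q\in P_\alpha$ with $q{\upharpoonright}\alpha_k\in\mathbf G$ forces $U\subseteq\dot D$. This is a dense open set coded at stage $\alpha_k$, so it has witnesses $A_k$ and $H_k$ there. We claim that $\bigcup_kA_k$ and $\langle\bigcup_kH_k\rangle$ are witnesses for $\dot D$. If not, take a tuple $z$ that shows this and $p\in\mathbf G$ that forces $z\notin\dot D$. Choose $k$ with $p\in P_{\alpha_k}$. Since $z\in D_k$, some $q$ with $q{\upharpoonright}\alpha_k\in\mathbf G$ forces $z\in\dot D$. But $q$ is compatible with $p$, a contradiction.

The iteration is ccc, and every finite colouring of an $L$-interval appears before stage $\omega_2$. The usual bookkeeping therefore yields (L2). In the final model $(L,H^{\omega_2})$ is independent, and the case $n=1$ gives (L1).

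For (L3), note that the graph of $e$ is nowhere dense in $\RR^2$. Take witnesses $A$ and $H'$ for the complement of its closure. For every $x\in L\setminus(A\cup e^{-1}(A))$, the points $x$ and $e(x)$ lie in the same $H'$-orbit. So $e$ agrees with some $h\in H'$ on an uncountable set. By (L1) this set is dense in some open interval $J$. As $e$ is increasing and $h$ is continuous, they agree on all of $J\cap L$. Thus the image of $e$ contains $h(J)\cap L$.
\end{proof}

\subsection{The graph}

We encode the order by a triangle-free graph modelled on those of Andr\'asfai \cite{Andrasfai}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $L$ from Lemma~\ref{lem:order} and partition it into dense sets $L_0,L_1,L_2$, with $L_1$ and $L_2$ countable. Indices are taken modulo $3$. Join $x\in L_i$ to $y\in L_{i+1}$ whenever $x<y$. Add a triangle $Z=z_0z_1z_2$ and join $z_i$ to all of $L_i$. Call the resulting graph $G$. Since $L_0$ spans no edge and $G-L_0$ is countable, $G$ has a tree-decomposition into countable parts whose tree is a star.

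We first show that $G$ is lwqo. Let $c_0,c_1,\dots$ be colourings of $V(G)$ with colours from one finite set. We may assume that they agree on $Z$, and that the colour of a point of $L$ determines the set $L_i$ containing it. Every $L$-interval contains one on which $c_n$ is uniform: minimise the number of colours that occur plus the number that occur uncountably often. Take a maximal family of disjoint $L$-intervals on which $c_n$ is uniform. The family is countable, and the set of points that it does not cover is nowhere dense and hence countable by (L1). Contract each interval of the family to a point labelled with its type, and label each uncovered point with its colour. By Theorem~\ref{thm:laver}, there are $m<n$ such that the $m$th of these countable labelled orders embeds in the $n$th. By (L2), this embedding lifts to a strictly increasing map $e:L\to L$ with $c_n\circ e=c_m$. Together with the identity on $Z$, it is the required self-embedding of $G$.

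Next we show that the image of every self-embedding $f$ of $G$ contains an $L$-interval. The only triangle of $G$ is $Z$, since the sets $L_i$ span no edges and a triangle in $L$ would give $x_0<x_1<x_2<x_0$. So $e:=f^6$ fixes $Z$ pointwise and maps each $L_i$ into itself. Hence $e(x)<e(y)$ whenever $x\in L_i$, $y\in L_{i+1}$ and $x<y$. By density, any two points $x<y$ of $L$ are linked by an increasing sequence of such steps. So $e$ is strictly increasing on $L$, and (L3) applies. The image of $f$ contains that of $e$.

Finally, let $\Lambda$ be a graph with at most $\aleph_1$ vertices, and take disjoint copies $G^\lambda$ of $G$ for $\lambda\in V(\Lambda)$. For each edge $\lambda\lambda'$ of $\Lambda$ and all rational open intervals $J,J'$, identify a vertex of $L_0\cap J$ in $G^\lambda$ with a vertex of $L_0\cap J'$ in $G^{\lambda'}$. These sets are uncountable, so a recursion of length at most $\omega_1$ does this without using any vertex twice. Let $\Gamma$ be the result.

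Every edge of $\Gamma$ has an end that lies in only one $G^\lambda$. Hence each $G^\lambda$ is an induced subgraph, and each triangle of $\Gamma$ is the triangle $Z$ of some $G^\lambda$. As $Z$ dominates $G$ and its vertices were not identified, each copy of $G$ in $\Gamma$ lies in some $G^\lambda$. It contains the triangle of $G^\lambda$ and one of its sets $L_0\cap J$. So a copy in $G^\lambda$ meets a copy in $G^{\lambda'}$ whenever $\lambda$ and $\lambda'$ are equal or adjacent.

For $\Lambda=K_{\aleph_1}$, the graph $\Gamma$ has no two disjoint copies of $G$. It has no countable hitting set either, because each vertex lies in at most two of the $G^\lambda$. This proves the theorem.
\end{proof}

If instead $\Lambda$ is complete multipartite with classes of sizes $1,2,3,\dots$, then $\Gamma$ shows that $G$ is not ubiquitous.

\section{Trees without the \texorpdfstring{$\kappa$}{kappa}-EPP}\label{sec:trees}

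Here we prove the negative half of Theorem~\ref{thm:erdos}.

\begin{thm}\label{thm:trees}
Let $\kappa$ be infinite with $\kappa\not\to(\omega)^{<\omega}_2$. Then there are $\kappa$ rayless trees of size $\kappa$ none of which embeds in another, and there is a rayless tree of size $\kappa$ without the $\kappa$-EPP.
\end{thm}

The following reformulation of the hypothesis goes back to Silver \cite{Silver}. Its use for antichains of labelled trees is due to Shelah \cite{ShelahBQO}.

\begin{lemma}\label{lem:silver}
Let $\kappa$ be infinite with $\kappa\not\to(\omega)^{<\omega}_2$. Then there is $d:\kappa^{<\omega}\to\{0,1\}$ such that no sequence $(\alpha_n)_{n\in\NN}$ in $\kappa$ with $\alpha_0\neq\alpha_1$ satisfies
\begin{equation}\label{eq:shift}
d(\alpha_0,\dots,\alpha_n)=d(\alpha_1,\dots,\alpha_{n+1})
\end{equation}
for all $n$.
\end{lemma}

\begin{proof}
Let $c$ witness the hypothesis, and let $\mathfrak A$ be $(\kappa,<)$ with predicates for the restrictions of $c$ to sets of each finite size. List all formulas as $\varphi_0,\varphi_1,\dots$ so that the free variables of $\varphi_n$ are among $x_0,\dots,x_n$. Let $d(\alpha_0,\dots,\alpha_n)$ be the truth value of $\varphi_n(\alpha_0,\dots,\alpha_n)$ in $\mathfrak A$.

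Suppose that a sequence as in the lemma exists. As $\mathfrak A$ is well-ordered, the elements definable from the $\alpha_n$ form an elementary substructure $N$. By \eqref{eq:shift}, the assignment $\alpha_n\mapsto\alpha_{n+1}$ extends to an elementary map $j:N\to N$. Let $\delta_0$ be the least element moved by $j$, and put $\delta_{n+1}:=j(\delta_n)$. Then $\delta_0<\delta_1<\cdots$. Since $j$ fixes all elements below $\delta_0$, for any $l$ and $n_1<\dots<n_m$ the structure $N$ satisfies
\[
\forall y_1,\dots,y_l<\delta_0:\quad c\{y_1,\dots,y_l,\delta_{n_1},\dots,\delta_{n_m}\}=c\{y_1,\dots,y_l,\delta_{n_1+1},\dots,\delta_{n_m+1}\}.
\]
Applying $j^i$, we see that the colour of a finite subset of $\{\delta_n:n\in\NN\}$ is unchanged when all its indices that are at least $i$ are raised by one. Every subset of size $m$ arises from $\{\delta_0,\dots,\delta_{m-1}\}$ by such steps. This contradicts the choice of $c$.
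\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take $d$ from Lemma~\ref{lem:silver}. Let $W$ be the set of sequences $(\alpha_0,\dots,\alpha_m)$ with $m\geq1$ and $\alpha_0\neq\alpha_1$ that satisfy \eqref{eq:shift} for all $n<m$. It has no infinite chain of extensions. So there are an ordinal $0<\gamma<\kappa^+$ and a rank function $\rho:W\to\gamma$ that strictly decreases under proper extension.

Let $S$ be the tree whose root is the empty sequence and whose other nodes are the sequences
\[
t=((\alpha_0,\xi_0),\dots,(\alpha_n,\xi_n))\qquad\text{with }\alpha_i<\kappa\text{ and }\gamma=\xi_0>\dots>\xi_n.
\]
For such $t$ put $\ell(t):=n+1$, $d(t):=d(\alpha_0,\dots,\alpha_n)$ and $\val(t):=\xi_n$. The root has value $\gamma+1$, and its children are $r_\alpha:=((\alpha,\gamma))$ for $\alpha<\kappa$.

Obtain a tree $G$ from $S$ as follows, where \emph{depth} means distance from the root in $G$. Subdivide every edge once, so that $t$ has depth $2\ell(t)$. Attach $\aleph_0$ leaves to every node of $S$. To every node $t$ other than the root, attach a path ending in a vertex $w_t$ of depth $4\ell(t)+2d(t)+1$, and attach two leaves to $w_t$. Let $G_\alpha$ be the subtree $\br(r_\alpha)$ of $G$. All these trees are rayless and have size $\kappa$.

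Let $f$ be a self-embedding of $G$ or an embedding $G_\alpha\to G_\beta$. It preserves distances, and it maps nodes of $S$ to nodes of $S$, as these are the vertices of infinite degree. We show by induction on $\val(t)$ that $\val(f(t))\geq\val(t)$. For each $\zeta<\val(t)$, the node $t$ has two children in $S$ of value at least $\zeta$. Their images also have value at least $\zeta$, and one of the images is a child of $f(t)$ in $S$. So $\val(f(t))>\zeta$, as required.

Now let $f:G_\alpha\to G_\beta$. By what we just proved, $f(r_\alpha)=r_\beta$, so $f$ preserves depth and the tree order. The $w_t$ are exactly the vertices of odd depth and degree at least $3$, and the depth of $w_t$ determines $\ell(t)$ and $d(t)$. It follows that
\begin{equation}\label{eq:label}
f(w_t)=w_{f(t)}\quad\text{and}\quad d(f(t))=d(t)\qquad\text{for all nodes $t$ of $S$ in $G_\alpha$.}
\end{equation}

Suppose that $\alpha\neq\beta$. Put $\alpha_0:=\alpha$, $\alpha_1:=\beta$ and $t_0:=r_\alpha$. Assume we have found $t_n=((\alpha_0,\xi_0),\dots,(\alpha_n,\xi_n))$ such that $\xi_i=\rho(\alpha_0,\dots,\alpha_i)$ for $1\leq i\leq n$ and the first coordinates in $f(t_n)$ are $\alpha_1,\dots,\alpha_{n+1}$. Applying \eqref{eq:label} to the initial segments of $t_n$ gives $(\alpha_0,\dots,\alpha_{n+1})\in W$. So $\xi_{n+1}:=\rho(\alpha_0,\dots,\alpha_{n+1})<\xi_n$, and we may append $(\alpha_{n+1},\xi_{n+1})$ to $t_n$ to get $t_{n+1}$. Its image is a child of $f(t_n)$ in $S$ and defines $\alpha_{n+2}$. This produces an infinite decreasing sequence of ordinals. Hence $\alpha=\beta$, and the $G_\alpha$ prove the first assertion.

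A self-embedding of $G$ fixes the root, which is the only node of maximum value. So it maps each $G_\alpha$ into some $G_\beta$. By the above it fixes $w_\alpha:=w_{r_\alpha}$ for every $\alpha$.

We finish with a gluing argument from \cite[Section 5]{Krill}. Let $G^+$ arise from $G$ by attaching two new leaves to every vertex, and let $y_\alpha$ be a new leaf at $w_\alpha$. Take $\kappa$ disjoint copies of $G^+$. For all $\alpha<\beta<\kappa$, identify $y_\beta$ in the $\alpha$th copy with $y_\alpha$ in the $\beta$th copy. In the resulting graph $\Gamma$ every vertex lies in at most two of the copies, so there is no hitting set for $G^+$ of size less than $\kappa$.

The vertices of degree at least $3$ induce $G$ in $G^+$, and they induce $\kappa$ disjoint copies of $G$ in $\Gamma$. So any embedding $G^+\to\Gamma$ restricts to an embedding of $G$ into one of these copies, and thus maps each $w_\alpha$ to the vertex $w_\alpha$ of that copy. Both vertices have degree $5$, so the image contains every $y_\alpha$ of that copy. Hence any two copies of $G^+$ in $\Gamma$ meet, and $G^+$ does not have the $\kappa$-EPP.
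\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Throughout this section, $(T,\cV)$ is a tree-decomposition of $G$ and $\theta$ is a regular uncountable cardinal.

\subsection{Tame tree-decompositions}

We use a slight variant of the hinged embeddings of \cite{Krill}.

\begin{defn}[$\theta$-tame]
For $s,s'\in\successor(t)$, write $s\preceq s'$ if some embedding $G[V_t\cup C_s]\to G[V_t\cup C_{s'}]$ fixes $V_t$ pointwise. Let $\mu(s)$ be the number of $s'\in\successor(t)$ with $s\preceq s'$. We call $(T,\cV)$ \emph{$\theta$-tame} if all parts have size less than $\theta$, and for every $t$ and every sequence $(s_\alpha)_{\alpha<\theta}$ in $\successor(t)$ there are $\alpha<\beta$ with $s_\alpha\preceq s_\beta$.
\end{defn}

\begin{lemma}\label{lem:lwqotame}
If $G$ is lwqo and all parts are finite, then $(T,\cV)$ is $\aleph_1$-tame.
\end{lemma}

\begin{proof}
In the graphs $G[V_t\cup C_{s_n}]$ for $n<\omega$, give each vertex of $V_t$ a label of its own and all other vertices one further label. A label-preserving embedding between two of these graphs fixes $V_t$.
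\end{proof}

Our second source of tameness is the following form of Shelah's theorem on trees \cite{ShelahBQO}. The idea of proving such statements with indiscernibles for a model of set theory is attributed to Schimmerling in \cite{ES}.

\begin{lemma}\label{lem:shelah}
Let $\theta$ be the $\omega$-Erd\H{o}s cardinal, and let $(T_\alpha)_{\alpha<\theta}$ be rooted trees whose nodes are labelled with subsets of $\NN$. Then there are $\alpha_0<\alpha_1<\cdots$ such that each $T_{\alpha_n}$ has an embedding into $T_{\alpha_{n+1}}$ that preserves the root and the labels.
\end{lemma}

\begin{proof}
Let $F$ be the disjoint union of the trees. Define relations $R_\gamma$ on $V(F)$ by recursion: $s\mathrel{R_\gamma}t$ if $s$ and $t$ have the same label and, for every $\beta<\gamma$, there is an injection $h:\successor(s)\to\successor(t)$ with $u\mathrel{R_\beta}h(u)$ for all $u$. These relations decrease, so $R_\eta=R_{\eta+1}$ for some $\eta$. If $s\mathrel{R_\eta}t$, then we can embed $\br(s)$ into $\br(t)$ level by level, preserving the root and the labels.

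For large regular $\chi$, consider $(\cH(\chi),\in,\lhd)$, where $\lhd$ is a well-order, with constants for the labelled forest $F$, its sequence of roots and $(R_\gamma)_{\gamma\leq\eta}$. Take indiscernibles $\alpha_0<\alpha_1<\cdots$ from Theorem~\ref{thm:indisc}, and let $N$ be their Skolem hull. The shift $\alpha_n\mapsto\alpha_{n+1}$ extends to an elementary map $j:N\to N$. It sends the root of $T_{\alpha_n}$ to that of $T_{\alpha_{n+1}}$, and it preserves labels because it fixes each natural number. So it suffices to show, by induction on the ordinals $\gamma\leq\eta$ in $N$, that $s\mathrel{R_\gamma}j(s)$ for all $s\in V(F)\cap N$.

Since $s,j(s),\gamma\in N$, by elementarity we only need injections for $\beta\in N\cap\gamma$. Define a partial injection $h$ on $\successor(s)$ by recursion along $\lhd$: let $h(u)$ be the $\lhd$-least unused $v\in\successor(j(s))$ with $u\mathrel{R_\beta}v$, if there is one. Then $h\in N$.

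We show by induction along $\lhd$ that $h(u)$ is defined and $h(u)\unlhd j(u)$ for all $u\in\successor(s)\cap N$. Every $u'\lhd u$ in $\successor(s)\cap N$ satisfies $h(u')\unlhd j(u')\lhd j(u)$. By elementarity, $h(u')\lhd j(u)$ holds for all $u'\lhd u$ in $\successor(s)$. So $j(u)$ is unused when $u$ is treated, and $u\mathrel{R_\beta}j(u)$ by the outer induction hypothesis. This completes the inner induction. By elementarity again, $h$ is defined on all of $\successor(s)$.
\end{proof}

\begin{lemma}\label{lem:erdostame}
If $\theta$ is the $\omega$-Erd\H{o}s cardinal and all parts are countable, then $(T,\cV)$ is $\theta$-tame.
\end{lemma}

\begin{proof}
Fix injections $\iota_u:V_u\to\NN$. Label each node $u$ with parent $p$ by the image of the graph $G[V_u]$ under $\iota_u$, together with the set $\{(\iota_u(v),\iota_p(v)):v\in V_u\cap V_p\}$. These labels can be coded as subsets of $\NN$. By Lemma~\ref{lem:shelah}, it suffices to show that $s\preceq s'$ whenever $s,s'\in\successor(t)$ and some embedding $\varphi:\br(s)\to\br(s')$ preserves the root and the labels.

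Put $\varphi(t):=t$. For $u=t$ and for $u\geq s$, the map $\iota_{\varphi(u)}^{-1}\circ\iota_u$ is an isomorphism $G[V_u]\to G[V_{\varphi(u)}]$. For adjacent nodes $u$ and $p$, the two isomorphisms agree on $V_u\cap V_p$ and map it onto $V_{\varphi(u)}\cap V_{\varphi(p)}$. So they combine to an edge-preserving map $h:G[V_t\cup C_s]\to G[V_t\cup C_{s'}]$ that fixes $V_t$.

Suppose that $h(v)=h(v')$ with $v\in V_u$ and $v'\in V_{u'}$. The common image lies in every part along the $\varphi(u)$--$\varphi(u')$ path, which is the image of the $u$--$u'$ path. Pulling it back one edge at a time, we get $v\in V_{u'}$ and hence $v=v'$. So $h$ is an embedding.
\end{proof}

\subsection{Schedules}

Let $(T,\cV)$ be $\theta$-tame. We assign to each node the time at which its part will be embedded. For an ordinal $\alpha$ put $\nu(\alpha):=\max(\theta,|\alpha|^+)$. This is the least cardinal that is at least $\theta$ and greater than $\alpha$, and it is regular and uncountable.

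\begin{lemma}[schedule]\label{lem:schedule}
There is a map $\tau$ from $V(T)$ to the ordinals with $\tau(r)=0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $s\in\successor(t)$, then either $\tau(s)=\tau(t)$, or $\tau(s)>\tau(t)$ and $\mu(s)\geq\nu(\tau(s))$;
\item for every $\alpha$, fewer than $\nu(\alpha)$ nodes $t$ satisfy $\tau(t)\leq\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ and partition $\successor(t)$ recursively into classes $D_\xi$. Among the children not yet placed, choose $b_\xi$ with $\mu(b_\xi)$ minimal, and let $D_\xi$ consist of all unplaced $s$ with $b_\xi\preceq s$. Then $b_\xi\not\preceq b_\zeta$ for $\xi<\zeta$, so there are fewer than $\theta$ classes. Also $|D_\xi|\leq\mu(b_\xi)\leq\mu(s)$ for all $s\in D_\xi$.

If $\mu(b_\xi)<\theta$, let $e$ be $0$ on $D_\xi$. Otherwise let $e$ map $D_\xi$ injectively into the ordinal $\mu(b_\xi)$. Then $e(s)>0$ implies $\mu(s)\geq\nu(e(s))$. As $\theta$ is regular, $e$ takes each value fewer than $\theta$ times on $\successor(t)$.

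Do this for all $t$, put $e(r):=0$, and let $\tau(t)$ be the maximum of $e$ on the $r$--$t$ path. This gives (i). The nodes with $\tau(t)\leq\alpha$ form a subtree in which every node has fewer than $\nu(\alpha)$ children. Since $\nu(\alpha)$ is regular and uncountable, (ii) follows.
\end{proof}

Fix such a $\tau$. Let $U$ be the subtree on which $\tau$ is $0$, and let $W:=\bigcup_{u\in U}V_u$. Note that $|W|<\theta$. As in \cite{Krill}, a partial map $f$ from $V(G)$ to $V(\Gamma)$ is \emph{suitable at} $u$ if it is defined on $V_u$ and $f{\upharpoonright}V_u$ extends to an embedding $G_u\to\Gamma$.

\begin{lemma}[packing]\label{lem:packing}
A graph $\Gamma$ contains $\kappa$ disjoint copies of $G$ in each of the following cases:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\kappa\geq\theta$, and $\Gamma$ has no hitting set for $G$ of size less than $\kappa$;
\item $\kappa<\theta$ (possibly finite), and there are injections $f_i:W\to V(\Gamma)$ for $i<\kappa$ that have disjoint images and are suitable at all nodes of $U$.
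\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{time} of a pair $(i,t)\in\kappa\times V(T)$ is $\max(i,\tau(t))$ in case (1) and $\tau(t)$ in case (2). A \emph{block} is a pair $(i,B)$, where $B$ is a maximal subtree of $T$ on which the time of $(i,t)$ is constant. Well-order the blocks so that their times do not decrease.

We treat the blocks in this order. At $(i,B)$ we extend a partial map $f_i$ to $\bigcup_{u\in B}V_u$ so that it becomes suitable at all $u\in B$, keeping the maps $f_i$ injective with disjoint images. In case (1) we start with empty maps. In case (2) the given maps deal with the blocks of time $0$. At limits we take unions.

Consider a block $(i,B)$ of time $\alpha$, and let $s$ be the least node of $B$. Let $X$ be the set of vertices of $\Gamma$ used so far. By Lemma~\ref{lem:schedule}(ii), fewer than $\nu(\alpha)$ pairs have time at most $\alpha$. The parts have size less than $\theta$, so $|X|<\nu(\alpha)$.

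If $s=r$, then we are in case (1) and $\alpha=i<\kappa$. Thus $|X|<\nu(\alpha)\leq\kappa$. Take an embedding $G\to\Gamma-X$ and let $f_i$ be its restriction to $\bigcup_{u\in B}V_u$.

Otherwise $s$ has a parent $t$, and $(i,t)$ has smaller time. So $\alpha=\tau(s)>\tau(t)$, and hence $\mu(s)\geq\nu(\alpha)>|X|$. The map $f_i$ is already suitable at $t$, as shown by some $g:G_t\to\Gamma$, and it is not yet defined anywhere on $C_s$. The $\mu(s)$ sets $g(C_{s'})$ with $s\preceq s'$ are pairwise disjoint, so one of them avoids $X$. Let $h$ witness $s\preceq s'$ for this $s'$, and put $f_i:=g\circ h$ on $C_s\cap\bigcup_{u\in B}V_u$. The new images avoid $X$. All other vertices of $\bigcup_{u\in B}V_u$ lie in $V_t$, where $f_i$ already agrees with $g\circ h$. So $g\circ h$ shows that $f_i$ is suitable at every $u\in B$.

In the end, each $f_i$ is suitable at every node. Every edge of $G$ lies in a part, so the $f_i$ are embeddings of $G$ with disjoint images.
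\end{proof}

\subsection{Limits of embeddings}

For $\theta=\aleph_1$ the set $W$ is countable, but it may well be infinite. The next lemma supplies the maps needed in case (2).

\begin{lemma}\label{lem:limit}
Suppose that $K(A)$ is finite for all finite $A\subseteq V(G)$. Let $W\subseteq V(G)$ be countable and let $1\leq\kappa\leq\aleph_0$. Suppose that every hitting set for $G$ in $\Gamma$ has more than $|K(G)|\cdot i$ elements for all $i<\kappa$. Then there are injections $f_i:W\to V(\Gamma)$ for $i<\kappa$ with disjoint images such that every restriction of an $f_i$ to a finite set extends to an embedding $G\to\Gamma$.
\end{lemma}

\begin{proof}
At each stage of a recursion of length at most $\omega$, finitely many indices $i$ have been \emph{started}. Each of them has an embedding $g_i:G\to\Gamma$ and a finite set $B_i$ of the form $K(A)$, and the sets $g_i(B_i)$ are pairwise disjoint. Let $X$ denote the current union of these sets. There are two kinds of step.
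\begin{itemize}
\item To \emph{start} $i$, choose an embedding $g_i:G\to\Gamma-X$ and put $B_i:=K(\emptyset)=K(G)$.
\item To \emph{fix} a vertex $v$ for a started index $i$, use Proposition~\ref{prop:avoid} to replace $g_i$ by an embedding that agrees with it on $B_i$ and maps no other vertex into $X$. Then replace $B_i$ by $K(B_i\cup\{v\})$.
\end{itemize}
Both steps keep the sets $g_i(B_i)$ disjoint. Once $v$ lies in $B_i$, the value $g_i(v)$ never changes.

If $\kappa$ is finite, we begin by starting $0,\dots,\kappa-1$ in turn. This is possible because $|X|=|K(G)|\cdot i$ when $i$ is started. If $\kappa=\aleph_0$ and $K(G)\neq\emptyset$, then $\Gamma$ has no finite hitting set, so we can start a new index at any stage. The same holds if $K(G)=\emptyset$: then $\Gamma$ contains a copy of $G$, and Proposition~\ref{prop:avoid} with $A=\emptyset$ moves it off any finite set.

We can therefore order the steps so that every $i<\kappa$ is started and every $v\in W$ is fixed for it. Let $f_i(v)$ be the final value of $g_i(v)$. On any finitely many pairs $(i,v)$, the maps $f_i$ agree with the maps $g_i{\upharpoonright}B_i$ of a single stage. This gives all the required properties.
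\end{proof}

\subsection{Deducing the main theorems and their corollaries}

\mainthm*

\begin{proof}
All sets $K(A)$ are finite by Proposition~\ref{prop:finite}, and the tree-decomposition is $\aleph_1$-tame by Lemma~\ref{lem:lwqotame}. For uncountable $\kappa$, Lemma~\ref{lem:packing}(1) gives the $\kappa$-EPP.

Now suppose either that $\kappa=k$ is finite and $\Gamma$ has no hitting set of size at most $|K(G)|\cdot(k-1)$, or that $\kappa=\aleph_0$ and $\Gamma$ has no finite hitting set. Apply Lemma~\ref{lem:limit} to the countable set $W=\bigcup_{u\in U}V_u$. As the parts are finite, the resulting maps are suitable at all nodes of $U$. By Lemma~\ref{lem:packing}(2), $\Gamma$ contains $\kappa$ disjoint copies of $G$.
\end{proof}

\erdosthm*

\begin{proof}
If (i) holds, then the $\omega$-Erd\H{o}s cardinal $\theta$ exists and $\theta\leq\kappa$. So (ii) follows from Lemmas~\ref{lem:erdostame} and~\ref{lem:packing}(1). Trees have tree-decompositions into finite parts, so (ii) implies (iii). By Theorem~\ref{thm:trees}, (iii) implies (i).
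\end{proof}

\countablecor*

\begin{proof}
If $V(G)=\{v_0,v_1,\dots\}$, then the sets $\{v_0,\dots,v_n\}$ form a tree-decomposition into finite parts, and Theorem~\ref{thm:main} applies. A graph without an induced path on four vertices has a transitive orientation. This is well known for finite graphs and follows in general by compactness. The resulting partial order is $N$-free, so a countable graph of this kind is lwqo by Theorem~\ref{thm:laver}.
\end{proof}

\treecor*

\begin{proof}
If $\kappa\not\to(\omega)^{<\omega}_2$, then Theorem~\ref{thm:trees} gives (a) and (c) with rayless trees, and Krill \cite[Section 6]{Krill} showed that (c) yields (b).

Otherwise let $\theta\leq\kappa$ be the $\omega$-Erd\H{o}s cardinal. Theorem~\ref{thm:erdos} rules out (a), and Lemma~\ref{lem:shelah} rules out (c). A rooted tree of size $\kappa$ has a node with at least $\theta$ children. By Lemma~\ref{lem:shelah}, that node has distinct children $s_0,s_1,\dots$ with root-preserving embeddings $\br(s_n)\to\br(s_{n+1})$. Together with the identity elsewhere, these form a self-embedding that omits $s_0$. This rules out (b).
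\end{proof}

\end{document}
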